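\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,xspace}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{algo}{Algorithm}
\newcommand{\OTSP}{\textnormal{OTSP}\xspace}
\newcommand{\kTSPP}{\textnormal{$k$-TSPP}\xspace}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\OPTP}{\OPT_{\mathrm{path}}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\eps}{\varepsilon}

\title{Approximating Traveling Salesman Problems\\ Using Paths and Detached Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two metric routing problems. \textsc{Ordered TSP} (\OTSP) asks for a cheapest tour that meets $k$ given nodes in a given order. \textsc{$k$-Person TSP Path} (\kTSPP) asks for paths between $k$ given pairs of nodes that together visit every node at minimum cost.

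We give a deterministic approximation algorithm with ratio $1+2/e+\eps$ for both problems, where $1+2/e<1.736$. The best previous ratios were $1.791$ for \OTSP and $1.884$ for \kTSPP. For multiple-depot TSP we improve the ratio from $1.708$ to $1.612$. We also prove that \OTSP and \kTSPP are NP-hard to approximate within $1.439$, and that their natural LP relaxations have integrality gap at least $1.587$.

The algorithms rest on a decomposition theorem. At an arbitrarily small loss, any path can be replaced by a path and some cycles from a class over which a dynamic program optimizes exactly. The cycles need not be attached to the path, because a version of the Bridge Lemma pays for reconnecting them.
\end{abstract}

\section{Introduction}

Let $(V,c)$ be a metric on $n$ nodes with rational distances, viewed as a complete graph. Distinct nodes may be at distance zero.

An instance of \textsc{$k$-Person TSP Path} (\kTSPP), also called Multi-Path TSP, specifies pairs $(s_1,t_1),\dots,(s_k,t_k)$. A solution consists of an $s_i$-$t_i$ path for each $i$ such that every node is on some path, and we minimize the total cost. The case $s_i=t_i$ for all $i$ is \emph{multiple-depot TSP}.

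An instance of \textsc{Ordered TSP} (\OTSP) specifies nodes $o_1,\dots,o_k$, and we seek a cheapest Hamiltonian cycle that meets them in this order. By shortcutting, this is \kTSPP with the pairs $(o_1,o_2),\dots,(o_k,o_1)$. In all three problems $k$ is part of the input.

\subsection{Previous Work}

B\"ohm, Friggstad, M\"omke and Spoerhase~\cite{BFMS} obtained the ratios $3/2+1/e<1.868$ for \OTSP and $1+2e^{-1/2}<2.214$ for \kTSPP. The first was found independently by Armbruster, Mnich and N\"agele~\cite{AMN}. These algorithms sample one tree per pair from an LP solution and then connect the missed nodes. In~\cite{BFMS} the last step is analyzed with an adaptation of the Bridge Lemma of Byrka et al.~\cite{BGRS}.

For graphic metrics, Alimi et al.~\cite{ADMPV} sampled paths instead of trees and obtained $1.791$ for \OTSP and $2$ for \kTSPP. Dahlmeier et al.~\cite{DLPV} lowered the latter to $1.931$. For multiple-depot TSP in general metrics, Zhao, Liu and Xiao~\cite{ZLX} gave a primal-dual algorithm with ratio $1+1/\sqrt2<1.708$.

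The closest work to ours is by Alimi and Ruderer~\cite{AR}, who keep only the $s_i$-$t_i$ path of each sampled tree. They obtain the best ratios known so far in general metrics: $1+\frac{e}{2(e-1)}<1.791$ for \OTSP and, using the process of~\cite{ZLX}, $\frac{5e-2}{3e-2}<1.884$ for \kTSPP.

For constant $k$, \kTSPP can be approximated almost as well as TSP~\cite{TVZ,TV}, and Li~\cite{Li} proved the prize-collecting analogue. These reductions use dynamic programs that guess the edges in sparsely crossed cuts, an idea that also appears in work on orienteering~\cite{Blum}. The only hardness of approximation we know of for \OTSP and \kTSPP is inherited from metric TSP, where the known factors are below $1.01$ (see, e.g.,~\cite{KLS}).

\subsection{Our Results}

\begin{thm}\label{thm:main}
For every fixed $\eps>0$, \kTSPP and \OTSP have deterministic polynomial-time algorithms with approximation ratio $1+2/e+\eps$.
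\end{thm}

For multiple-depot TSP the same algorithm has ratio $1+\ln2+\eps$, where $1+\ln 2<1.694$. Its worst case differs from that of~\cite{ZLX}, so the two can be combined.

\begin{thm}\label{thm:depot}
Multiple-depot TSP has a deterministic polynomial-time $1.612$-approximation.
\end{thm}

One would like to match the ratio $3/2$ of Christofides and Serdyukov~\cite{Chr,Ser} for TSP. We do not settle whether this is possible, but we prove two lower bounds. The first shows that Theorem~\ref{thm:main} is within $0.3$ of the best possible ratio.

\begin{thm}\label{thm:hard}
It is NP-hard to approximate \OTSP, and hence \kTSPP, within any constant smaller than $1+2e^{-1}-3e^{-5/3}+2e^{-2}>1.439$.
\end{thm}

The second concerns the \emph{path relaxation}. It chooses for each $i$ a probability distribution over simple $s_i$-$t_i$ paths, so that each node other than the endpoints lies on at least one path in expectation. Let $\OPTP$ be the minimum expected total cost. Theorem~\ref{thm:main} holds relative to $\OPTP$. The relaxations in~\cite{AMN,AR,BFMS} have value at most $\OPTP$, since paths can be shortcut until each such node is covered exactly once in expectation. The next theorem therefore rules out the ratio $3/2$ relative to any of them.

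\begin{thm}\label{thm:gap}
Already for \OTSP, the path relaxation has integrality gap at least $1+2e^{-1}-\frac23e^{-3/2}>1.587$.
\end{thm}

\subsection{Overview of our Algorithm}

Suppose we could solve the path relaxation. Sampling one path per pair would miss each node with probability at most $1/e$. By the Bridge Lemma of~\cite{BFMS}, doubling a forest that connects the missed nodes would then give the ratio $1+2/e$. The obstacle is that separating the dual is an NP-hard prize-collecting path problem. Earlier algorithms use trees in place of paths and pay for their branches.

We use cycles in place of branches. A cycle needs no parity correction, and we allow it to be far from every sampled path. Fix an order on the nodes and say that a cycle \emph{covers} all its nodes except the highest. Section~\ref{sec:bridge} assigns prices to the nodes so that reconnecting everything costs at most the total price of the uncovered nodes.

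Section~\ref{sec:decomp} shows that this freedom removes the obstacle. When a long subpath returns close to its start, we cut it off as a cycle at little cost. The pieces that remain never return close to their start. They can be taken apart by balls that they cross only a constant number of times, so dynamic programming can find them. The argument with a constant number of rounds of sparse cuts follows the scheme of Traub, Vygen and Zenklusen~\cite{TVZ}. There the recursion ends by calling a TSP algorithm, whose ratio it inherits. Here, cutting off cycles first leaves nothing for such a call to do.

Section~\ref{sec:alg} solves and rounds the resulting LP. Section~\ref{sec:lower} proves the lower bounds.

\subsection{Notation and Preliminaries}

We write $[k]=\{1,\dots,k\}$ and $f(S)=\sum_{v\in S}f_v$. Using colocated copies, we assume the $2k$ endpoints are distinct. They form the set $T$ of \emph{terminals}, and $N=V\setminus T$. Paths are simple. An \emph{$i$-path} is an $s_i$-$t_i$ path whose inner nodes lie in $N$. By shortcutting, optimal solutions of \kTSPP and of the path relaxation may be assumed to use only $i$-paths. The optimum cost is $\OPT\ge\OPTP$. We put $\Delta=\sum_ic(s_i,t_i)$ and let $c_T$ be the minimum cost of a spanning forest with a terminal in each component.

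Fix a linear order on $V$ in which all terminals are higher than all nodes of $N$. The \emph{top} of a subgraph is its highest node. A \emph{cycle} $C$ is specified by a path with at least two nodes whose first node is its top and whose other nodes lie in $N$. It consists of this path and an additional edge joining the ends. It covers the set $N(C)$ of all its nodes but the first. For an $i$-path $P$, $N(P)$ is the set of inner nodes.

\section{A Bridge Lemma with Prices}\label{sec:bridge}

For $r\ge0$, let $G_r$ be the graph on $V$ whose edges are those of cost at most $r$. The \emph{price} $\pi_v$ of $v\in N$ is the least $r$ such that $G_r$ connects $v$ to a higher node. Terminals have price $0$. Thus a node $v\in N$ has $\pi_v>r$ exactly when it is the top of its component in $G_r$. The following lemma is proved by counting components, as Alimi and Ruderer~\cite{AR} do for the Bridge Lemma of~\cite{BFMS}.

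\begin{lem}\label{lem:bridge}
\begin{enumerate}
\item[(a)] For every path $Q$, the nodes other than its top have total price at most $c(Q)$.
\item[(b)] Let $A$ be a multiset of edges and $U$ the set of nodes of $N$ that are the top of their component in $(V,A)$. We can efficiently find an edge set $F$ with $c(F)\le\pi(U)$ such that every component of $(V,A\cup F)$ contains a terminal.
\item[(c)] $\pi(N)=c_T\le\OPTP$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Suppose $j$ nodes of $Q$ other than its top have price above $r$. They are the tops of $j$ distinct components of $G_r$, none of which contains the top of $Q$. So $Q$ meets at least $j+1$ components and has at least $j$ edges of cost above $r$. Integrate over $r$.

(b) Let $F$ be a minimum spanning tree after contracting $T$ and the edges of $A$. By Kruskal's algorithm, $c(F)$ is the integral over $r\ge0$ of the number of components of $G_r\cup A$ without a terminal. The top of such a component belongs to $U$ and has price above $r$. Hence the integrand is at most $|\{v\in U:\pi_v>r\}|$, and $c(F)\le\pi(U)$.

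(c) For $A=\emptyset$ the last bound on the integrand is an equality, so $c_T=\pi(N)$. By (a), $\pi(N(P))\le c(P)$ for every $i$-path $P$. Taking expectations in an optimal solution of the path relaxation gives $\pi(N)\le\OPTP$.
\end{proof}

\section{A Decomposition Theorem}\label{sec:decomp}

A \emph{basic set} is a ball $B(w,r)=\{v:c(w,v)\le r\}$, a singleton, or the complement of either. Let $\mathcal F_K$ be the family of intersections of at most $K$ basic sets, including $V$. There are $O(n^2)$ basic sets, so $|\mathcal F_K|=n^{O(K)}$.

A \emph{system} is a collection of node-disjoint paths, where a single node counts as a path. Its \emph{strands} in a set $X$ are the components of the subgraph it induces on $X$. A system contained in $X\in\mathcal F_K$ is \emph{$K$-simple in $X$} if it has at most $K$ paths and one of the following holds:
\begin{itemize}
\item it has at most one node; or
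\item $X$ is the disjoint union of nonempty sets $X_1,X_2\in\mathcal F_K$ such that, for $j=1,2$, the strands in $X_j$ form a system that is $K$-simple in $X_j$.
\end{itemize}
A path is \emph{$K$-simple} if it is $K$-simple in $V$. A cycle is $K$-simple if the path specifying it is.

\begin{lem}\label{lem:dp}
Fix $K$. Given $\beta\in\mathbb Q^V$, $Y\subseteq V$ and $a,b\in Y$, we can find in polynomial time a $K$-simple $a$-$b$ path $P$ with $V(P)\subseteq Y$ that minimizes $c(P)-\beta(V(P))$, if such a path exists.
\end{lem}
\begin{proof}
For each $X\in\mathcal F_K$ and each list $I$ of at most $K$ pairs of nodes of $X$, we compute the minimum of cost minus $\beta$-weight over all systems in $X\cap Y$ that are $K$-simple in $X$ and whose paths have the ends listed in $I$. A pair $(v,v)$ denotes a single-node path. We process the sets by increasing size.

Systems with at most one node are checked directly. For the others, enumerate a partition $X=X_1\cup X_2$ into nonempty members of $\mathcal F_K$, lists $I_1,I_2$ for these sets, and a set of edges between ends listed in $I_1$ and ends listed in $I_2$. Whether these edges join the paths into a system with ends $I$ depends only on the lists. If they do, the candidate value is their cost plus the entries for $(X_1,I_1)$ and $(X_2,I_2)$.

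The strands of the joined system in $X_j$ are exactly the paths chosen for $(X_j,I_j)$. So every candidate is $K$-simple in $X$. Conversely, every $K$-simple system with two or more nodes arises in this way. There are $n^{O(K)}$ entries and candidates, and the answer is the entry for $V$ and $(a,b)$.
\end{proof}

\begin{thm}\label{thm:decomp}
For every $\eps\in(0,1]$ there is a $K$ with the following property. For every $i$-path $O$ there are a $K$-simple $i$-path $P$, $K$-simple cycles $C_1,\dots,C_m$ and a set $S\subseteq N$ such that
\[
N(O)\subseteq N(P)\cup\bigcup_jN(C_j)\cup S
\qquad\text{and}\qquad
c(P)+\sum_jc(C_j)+2\pi(S)\le(1+\eps)\,c(O).
\]
\end{thm}

We prove this in two steps. Let $\delta=\eps/10$. A subpath $R$ with ends $u,v$ is \emph{slack} if its top is one of $u,v$ and $c(u,v)<\delta\,c(R)$. A path with no slack subpath is \emph{taut}.

\begin{lem}\label{lem:cut}
For every $i$-path $O$ there are a taut $i$-path $W$ and cycles $C_1,\dots,C_m$ specified by taut paths such that $N(O)=N(W)\cup\bigcup_jN(C_j)$ and
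\[
c(W)+\sum_jc(C_j)\le\frac{1+\delta}{1-\delta}\,c(O).
\]
\end{lem}
\begin{proof}
Start with $W=O$. While $W$ is not taut, choose an inclusion-minimal slack subpath $R$, with top $u$ and other end $v$. It has at least two edges. The path $R-v$ is taut by minimality, and it specifies a cycle $C$ that covers exactly the inner nodes of $R$. Record $C$, and replace $R$ by the edge $uv$ in $W$. This removes nodes from $W$, so the process ends.

By the triangle inequality, $c(C)\le c(R)+c(u,v)\le(1+\delta)c(R)$, while $c(W)$ decreases by at least $(1-\delta)c(R)$. So the cycles cost at most $\frac{1+\delta}{1-\delta}(c(O)-c(W))$ in total.
\end{proof}

\begin{lem}\label{lem:simple}
There is a $K$, depending only on $\delta$, such that every taut path $Q$ can be shortcut to a $K$-simple path $Q'$ with the same ends and $\pi(V(Q)\setminus V(Q'))\le\delta\,c(Q)$.
\end{lem}
\begin{proof}
Let $\len(X)$ be the total cost of the edges of $Q$ with both ends in $X$. We first describe one round of splitting, applied to a set $X$ in which $Q$ has at most $b$ strands.

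Let $R$ be a strand in $X$ and $w$ its top. An edge \emph{crosses} a ball if exactly one of its ends is in the ball. Call $B(w,r)$ \emph{light} if at most $4b/\delta$ edges of $Q$ inside $X$ cross it. An edge $uv$ crosses $B(w,r)$ for a set of radii of measure $|c(w,u)-c(w,v)|\le c(u,v)$. So the radii that are not light have measure at most $\delta\len(X)/(4b)$.

The node $w$ divides $R$ into two subpaths, and it is an end and the top of each. Since $Q$ is taut, some end $a$ of $R$ has $c(w,a)\ge\delta\,c(R)/2$. For every $r<c(w,a)$, some edge of $R$ crosses $B(w,r)$. Hence the edges of $R$ that cross a light ball around $w$ have total cost at least
\[
\frac{\delta\,c(R)}2-\frac{\delta\len(X)}{4b}.
\]
Summed over the strands, these bounds give at least $\delta\len(X)/4$. Partition $X$ into \emph{cells}, putting two nodes in the same cell if no light ball of any strand separates them. An edge that crosses a light ball is not inside a cell, so
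\begin{equation}\label{eq:round}
\sum_{\text{cells }X'}\len(X')\le(1-\delta/4)\len(X).
\end{equation}

The cells can be produced by binary splits. Take the strands in turn. The light balls of one strand form a chain $B_1\subset B_2\subset\cdots$. Split each current part $Y$ into $Y\cap B_1$ and $Y\setminus B_1$, split the latter into $(Y\setminus B_1)\cap B_2$ and $Y\setminus B_2$, and so on, skipping splits with an empty side. Every set that arises is the intersection of $X$ with at most $2b$ light balls or their complements. At most $8b^2/\delta$ edges of $Q$ inside $X$ cross these balls. So $Q$ has at most $b+8b^2/\delta\le9b^2/\delta$ strands in that set.

Now put $b_0=1$, $b_{j+1}=\lceil9b_j^2/\delta\rceil$ and $h=\lceil(4/\delta)\ln(1/\delta)\rceil$. Starting from $V$, perform $h$ rounds, each applied to all cells of the previous round. By~\eqref{eq:round}, the strands in the final cells have total cost at most $(1-\delta/4)^hc(Q)\le\delta\,c(Q)$. Obtain $Q'$ by keeping only the ends and the top of each of these strands. By Lemma~\ref{lem:bridge}(a), the deleted nodes have total price at most $\delta\,c(Q)$.

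Deleting nodes from a path by shortcutting never increases its number of strands in a set. Each final cell contains at most $3b_h$ nodes of $Q'$, which we split off one at a time using singletons. These splits and the earlier ones show that $Q'$ is $K$-simple for $K=3b_h+2\sum_{j<h}b_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Apply Lemma~\ref{lem:cut}. Then apply Lemma~\ref{lem:simple} to $W$ and to the path specifying each cycle, and let $S$ be the set of deleted nodes. Ends are preserved, so we again have an $i$-path and cycles, and none of them has become more expensive. Their cost plus $2\pi(S)$ is at most $(1+2\delta)\frac{1+\delta}{1-\delta}\,c(O)\le(1+\eps)\,c(O)$.
\end{proof}

\section{Approximating $k$-Person TSP Path and OTSP}\label{sec:alg}

Fix $\eps\in(0,1]$ and take $K$ from Theorem~\ref{thm:decomp}. Let $\mathcal P_i$ be the set of $K$-simple $i$-paths, $\mathcal P=\bigcup_i\mathcal P_i$, and $\mathcal C$ the set of $K$-simple cycles. We use the following linear program.
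\begin{alignat}{2}
\textbf{minimize}\quad&\sum_{P\in\mathcal P}c(P)x_P+\sum_{C\in\mathcal C}c(C)y_C+2\sum_{v\in N}\pi_vz_v\tag{\textbf{LP-Cycles}}\label{lp}\\
\textbf{s.t.}\quad&\sum_{P\in\mathcal P_i}x_P=1&&\forall~i\in[k]\nonumber\\
&\sum_{P:\,v\in N(P)}x_P+\sum_{C:\,v\in N(C)}y_C+z_v\ge1&&\forall~v\in N\nonumber\\
&x,y,z\ge0\nonumber
\end{alignat}

\begin{lem}\label{lem:lp}
The optimum value $\OPT_{LP}$ of~\eqref{lp} is at most $(1+\eps)\OPTP$. An optimal solution with polynomial support can be found in polynomial time.
\end{lem}
\begin{proof}
Apply Theorem~\ref{thm:decomp} to each path $O$ in an optimal solution of the path relaxation. Add the probability of $O$ to the variables of the resulting path, cycles and nodes of $S$. This gives a feasible solution of value at most $(1+\eps)\OPTP$.

The dual has variables $\alpha_i$ for $i\in[k]$ and $\beta_v\in[0,2\pi_v]$ for $v\in N$. Its other constraints are $\alpha_i+\beta(N(P))\le c(P)$ for $P\in\mathcal P_i$ and $\beta(N(C))\le c(C)$ for $C\in\mathcal C$. Lemma~\ref{lem:dp} separates both families exactly. For $\mathcal P_i$, use $Y=N\cup\{s_i,t_i\}$. For $\mathcal C$, try every first node $u$ and every last node, and let $Y$ consist of $u$ and the nodes of $N$ below $u$. The ellipsoid method now yields the required primal solution~\cite{GLS}.
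\end{proof}

We may assume that $y,z\le1$. The rounding has a rational parameter $\gamma\in[0,1]$. As in~\cite{BFMS}, it interpolates between sampling and taking direct edges.

\begin{algo}\label{alg}\normalfont
All random choices are independent.
\begin{enumerate}
\item For each $i$, with probability $\gamma$ draw $P_i$ from $\mathcal P_i$ according to $x$. Otherwise let $P_i$ be the edge $s_it_i$.
\item Select each cycle $C$ with probability $\gamma y_C$.
\item Let $A$ be the multiset of edges of the paths and selected cycles, and find $F$ by Lemma~\ref{lem:bridge}(b).
\item Splice the selected cycles and two copies of $F$ into the paths, and shortcut.
\end{enumerate}
\end{algo}

\begin{lem}\label{lem:round}
Algorithm~\ref{alg} returns a feasible solution of expected cost at most
\[
(1-\gamma)\Delta+\gamma\,\OPT_{LP}+2e^{-\gamma}c_T.
\]
A solution within this bound can be found deterministically in polynomial time.
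\end{lem}
\begin{proof}
The selected cycles and two copies of $F$ form a multigraph on $V$ with even degrees. Each of its components meets some $P_i$, for otherwise it would be a component of $(V,A\cup F)$ without a terminal. We insert an Euler tour of each component into such a path. The resulting $s_i$-$t_i$ walks visit all nodes and cost $c(A)+2c(F)$.

Call $v\in N$ \emph{missed} if it lies on no $P_i$ and no selected cycle covers it. A node that is not missed is connected in $A$ to a higher node. By Lemma~\ref{lem:bridge}(b), the cost is therefore at most
\[
\Phi=c(A)+2\sum_{v\text{ missed}}\pi_v.
\]
By independence, the covering constraint, and convexity in $z_v$,
\[
\Prb[v\text{ missed}]\le e^{-\gamma(1-z_v)}\le(1-z_v)e^{-\gamma}+z_v\le e^{-\gamma}+\gamma z_v.
\]
Also $\Ex[c(A)]=(1-\gamma)\Delta+\gamma\sum_Pc(P)x_P+\gamma\sum_Cc(C)y_C$. Adding these bounds and using $\pi(N)=c_T$ gives the claimed bound on $\Ex[\Phi]$.

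Given any subset of the random choices, the conditional probability that $v$ is missed is an explicit product. So the method of conditional expectations applies to $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma=1$. By Lemmas~\ref{lem:bridge}(c), \ref{lem:lp} and~\ref{lem:round}, the cost is at most $(1+\eps+2/e)\OPTP$. For \OTSP, concatenate the paths and shortcut, keeping the visit to each $o_i$ at the start of $P_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depot}]
Here $\Delta=0$. Assume $\OPT>0$ and write $c_T=\mu\,\OPT$, so $\mu\le1$. Lemma~\ref{lem:round} gives the ratio $\gamma+\eps+2e^{-\gamma}\mu$. For $\gamma$ close to $\ln2$ this is at most $1+\ln2+2\eps$.

Zhao, Liu and Xiao~\cite[Lemma~5]{ZLX} compute in polynomial time a spanning forest $F_0$ with one depot in each component, and a solution of cost at most $(3/2+\sqrt2)\OPT-\sqrt2\,c(F_0)$. As $c(F_0)\ge c_T$, their ratio is at most $3/2+\sqrt2(1-\mu)$. Return the better of their solution and ours with $\gamma=0.61$ and $\eps=10^{-4}$. If $\mu\le0.9214$, our ratio is below $1.6115$. Otherwise theirs is below $1.6112$.
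\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both lower bounds use instances made of stars with long legs. Each pair of consecutive ordered nodes has only a few cheap ways to travel through the stars. Uncovered legs must be paid for again, and an odd number of them in one star costs an extra leg. The construction combines ideas from Feige's hardness proof for maximum coverage~\cite{Feige} with the known device of removing short cycles by randomization (see, e.g.,~\cite{DKR}).

\subsection{From Templates to Instances}

Let $q\in\{3,4\}$. A \emph{type} is a pair of elements of $[q]$, which we call legs. A \emph{template} has a set $\mathcal X$ of variables, a label set $[D]$ with $D\ge2$, and a set $\mathcal S$ of stars. For each variable $x$ and label $a$ it has a \emph{route} consisting of $L_0$ \emph{passes}. A pass names a star and a type. We require that $2L_0|\mathcal X|=q|\mathcal S|$ and that every star has between $1$ and $d$ passes in total.

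For a set $Z$ of types, let $g(Z)$ be the number of legs that are in no type of $Z$, rounded up to an even number. Then $0\le g\le4$, and $g$ does not increase when $Z$ grows. Let $\theta$ give each variable a probability distribution on labels. Choose a star uniformly at random, and keep each pass at that star independently, with probability $\theta_{x,a}$ if it belongs to route $(x,a)$. Let $Z_\theta$ be the set of types of the kept passes, and define
\[
\val=\min_\theta\ \Ex[g(Z_\theta)]/q.
\]

\begin{lem}\label{lem:lift}
Fix $\eps\in(0,1)$, $D$, $L_0$ and $d$. From a template we can compute in polynomial time an \OTSP instance and a number $\Lambda>0$ such that:
\begin{enumerate}
\item[(a)] if the routes of some labeling of $\mathcal X$ use each leg of each star exactly once, then $\OPT\le(1+\eps)\Lambda$;
\item[(b)] if no route repeats a star and each leg of each star is in exactly $D$ passes, then $\OPTP\le(1+\eps)\Lambda$;
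\item[(c)] $\OPT\ge(1+\val-\eps)\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\delta=\eps/12$, $\lambda=\lceil1/\delta\rceil$, $H=\lceil128d^2/\delta^2\rceil$, $L=HL_0$ and $\rho=\lceil6\lambda L/\delta\rceil$. Let $M\ge\rho/\delta$ be a sufficiently large constant.

\medskip\noindent\emph{The instance.}
For each star $\sigma$, create \emph{copies} $(\sigma,h,j)$ for $h\in[H]$ and $j\in[M]$. A copy is a center with $q$ legs, each a path of $\lambda$ unit edges. For each variable $x$, create ordered nodes $o_{x,0},\dots,o_{x,M}$. The pair $(o_{x,j-1},o_{x,j})$ is the \emph{slot} $(x,j)$. There are $\kappa=|\mathcal X|M$ slots and $2L\kappa/q$ copies. Let $\Lambda=2\lambda L\kappa$, the total length of all legs.

For each pass $p$ and each $h\in[H]$ we will choose a permutation $\varphi_{p,h}$ of $[M]$. Slot $(x,j)$ has one \emph{track} from $o_{x,j-1}$ to $o_{x,j}$ for each label $a$. It makes $L$ \emph{traversals} in a fixed order, one for each pass $p$ of route $(x,a)$ and each $h\in[H]$. If $p$ is at star $\sigma$, this traversal runs through the copy $(\sigma,h,\varphi_{p,h}(j))$, from tip to tip along the two legs of the type of $p$. The traversals and the two ends are joined in sequence by $L+1$ new unit edges, called \emph{connectors}.

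Finally, order the variables cyclically and join $o_{x,M}$ to $o_{x',0}$ by a \emph{link} of length $\rho$, where $x'$ follows $x$. This also fixes the cyclic order of the ordered nodes. The instance is the shortest-path metric of this graph.

A track has length at most $(1+\delta)2\lambda L$, and the links have total length at most $\delta\Lambda$. For (a), each slot follows the track of the label of its variable. For (b), each track gets probability $1/D$. Both statements hold for any choice of permutations.

\medskip\noindent\emph{Choosing the permutations.}
Let $\Gamma$ be the multigraph on slots and copies with an edge for each traversal of each track, joining its slot to its copy, and an edge between slots $(x,j)$ and $(x,j+1)$. A slot is \emph{good} if the nodes within distance $2\rho+1$ of it induce a tree in $\Gamma$. We need two properties.
\begin{enumerate}
\item[(P1)] At most $\delta\kappa$ slots are not good.
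\item[(P2)] Take any star and any sets $A_p\subseteq[M]$, one for each pass $p$ at that star. Let $Z_{h,j}$ be the set of types of the passes $p$ with $j\in\varphi_{p,h}(A_p)$. Then the average of $g(Z_{h,j})$ over $(h,j)$ is at least $\Ex[g(Z)]-\delta$, where $Z$ is obtained by keeping each $p$ independently with probability $|A_p|/M$.
\end{enumerate}
The incidence graph of variables and stars has bounded degree. Color the stars with a constant number of colors so that stars within distance $4\rho+4$ get different colors. Number the passes at each star. Let $\varphi_{p,h}$ depend only on $h$, the number of $p$, and the color of its star, and choose these constantly many permutations independently and uniformly.

Explore $\Gamma$ from a fixed slot to depth $2\rho+2$. This reveals a number of permutation values bounded independently of $M$, and distinct passes that we meet use independent permutations. A cycle can appear only if a newly revealed index is within $4\rho+4$ of an index seen earlier. This has probability $O(1/M)$. By Markov's inequality, (P1) holds with probability tending to $1$ as $M$ grows.

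In (P2), each $Z_{h,j}$ has the same law as $Z$. Swapping two values of a permutation changes $\sum_{h,j}g(Z_{h,j})$ by at most $8$. Exposing the at most $dHM$ values one at a time, Azuma's inequality bounds the failure probability for fixed sets by $\exp(-\delta^2HM/(128d))\le e^{-dM}$. There are at most $2^{dM}$ choices of the sets and constantly many choices of color and types. So (P2) also holds with probability tending to $1$.

For a large constant $M$, some choice thus satisfies both properties. There are constantly many choices, and we find a suitable one by trying them all.

\medskip\noindent\emph{Proof of (c).}
Expand an optimal tour into a closed walk in the graph, and cut it into segments between consecutive ordered nodes of the tour. We may assume $\OPT\le3\Lambda$, since $\val\le4/3$. A slot is \emph{regular} if it is good and its segment is shorter than $\rho$. At most $\delta\kappa+3\Lambda/\rho\le2\delta\kappa$ slots are not regular.

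Consider a regular slot whose segment has length $\ell$. We claim that the segment contains all but at most $\ell/L$ traversals of one of the slot's tracks. The segment uses no link. Consecutive edges belong to slots or copies at distance at most $2$ in $\Gamma$, so it stays within the tracks and copies of the slots at distance at most $2\rho$. In this part of the graph, contract each copy to a point. The tracks of each slot become $D$ internally disjoint paths with $L+1$ edges each. Since $\Gamma$ is a tree here, the graphs formed by the tracks of the individual slots are the blocks of the contracted graph.

Take a simple path inside the segment that joins its ends. After contraction it repeats no edge, so it is the edge-disjoint union of a track $\tau$ of our slot and some cycles. Each cycle lies in one block, so it has $2L+2$ edges and contains at most one inner node of $\tau$. At a copy on $\tau$ that is on none of these cycles, the path uses only the two connectors of $\tau$. It must then make the traversal of $\tau$ in that copy. This proves the claim.

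Select this track for each regular slot, and an arbitrary track for every other slot. A traversal of a selected track is \emph{honest} if the slot is regular and its segment contains the traversal. Of the $L\kappa$ selected traversals, at most $2\delta L\kappa+3\Lambda/L\le3\delta L\kappa$ are not honest. Remove the honest traversals from the edge multiset of the walk. They have total length at least $(1-3\delta)\Lambda$.

Consider a copy all of whose selected traversals are honest, and let $Z$ be the set of their types. The remaining edges have even degree at the center and at all inner nodes of the legs. So within each leg all multiplicities have the same parity, and the number of odd legs is even. An odd leg contributes length at least $\lambda$. From a leg in no type of $Z$ nothing was removed, and the walk visits all its nodes. If such a leg is even, all but at most one of its edges are used at least twice, which contributes at least $2(\lambda-1)$. If the number of legs in no type of $Z$ is odd, then one of them is even or some other leg is odd. Hence the remaining length in this copy is at least $(\lambda-1)g(Z)$.

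For a pass $p$ of route $(x,a)$, let $A_p$ be the set of $j$ for which slot $(x,j)$ selected label $a$. Apply (P2) to every star, and put $\theta_{x,a}=|A_p|/M$. The sum of $g(Z)$ over all copies is then at least $2L\kappa(\val-\delta)$. Copies with a traversal that is not honest contribute at most $12\delta L\kappa$ to this sum. Therefore
\[
\OPT\ge(1-3\delta)\Lambda+(\lambda-1)\,2L\kappa\,(\val-7\delta)\ge(1+\val-12\delta)\Lambda.\qedhere
\]
\end{proof}

\subsection{Two Templates}

We bound $\val$ by a standard Poisson approximation. Let $Z^*_\mu$ contain each type independently with probability $1-e^{-\mu}$.

\begin{lem}\label{lem:poisson}
Let $Z_1,\dots,Z_s$ be independent random sets of types, with $\Prb[A\in Z_r]\le p_r$ for every type $A$ and $\sum_rp_r=\mu$. Then
\[
\Ex\Bigl[g\Bigl(\bigcup_rZ_r\Bigr)\Bigr]\ge\Ex[g(Z^*_\mu)]-4\sum_r\bigl(36p_r^2+\Prb[|Z_r|\ge2]\bigr).
\]
\end{lem}
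\begin{proof}
There are at most six types, so $\Prb[Z^*_{p_r}=\{A\}]\ge p_re^{-6p_r}\ge\Prb[Z_r=\{A\}]-6p_r^2$. Hence we can couple $Z_r$ with $Z^*_{p_r}$ so that $Z_r\subseteq Z^*_{p_r}$ except with probability $36p_r^2+\Prb[|Z_r|\ge2]$. Do this independently for each $r$. The union of the sets $Z^*_{p_r}$ has the law of $Z^*_\mu$, and $g$ is non-increasing and at most $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $q=3$, and take $m\ge2$ variables and $D=2m$ labels. There is one star for each tuple $(\iota_x)_{x\in\mathcal X}$ of injections from the three types to $[D]$. Route $(x,a)$ has a pass of type $A$ at this star if $\iota_x(A)=a$. Every route has $L_0=3|\mathcal S|/D$ passes, so this is a template. No route repeats a star and each leg is in $2m=D$ passes, so Lemma~\ref{lem:lift}(b) applies.

Fix $\theta$, and let $Z_x$ be the set of types of the kept passes of variable $x$. These sets are independent, $\Prb[A\in Z_x]=1/D$, and $\Prb[|Z_x|\ge2]\le3/(D(D-1))$. By Lemma~\ref{lem:poisson}, $\val\ge\Ex[g(Z^*_{1/2})]/3-O(1/m)$. Now $g(Z)$ is $4$ if $Z$ is empty, $2$ if $|Z|=1$, and $0$ otherwise. So
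\[
\tfrac13\Ex[g(Z^*_{1/2})]=\tfrac13\bigl(4e^{-3/2}+6e^{-1}(1-e^{-1/2})\bigr)=2e^{-1}-\tfrac23e^{-3/2}.
\]
Apply Lemma~\ref{lem:lift}(b) and (c) with $m$ large and $\eps$ small.
\end{proof}

For Theorem~\ref{thm:hard} we use the hardness of \textsc{Label Cover} in its usual regular form, which follows from the PCP theorem~\cite{ALMSS} and parallel repetition~\cite{Raz} applied to 3SAT-5~\cite{Feige}. An instance is a biregular bipartite graph $(\mathcal X,\mathcal Y,E)$ with a surjection $f_e:[D]\to[D']$ for each edge. Labels $a$ for $x$ and $r$ for $y$ satisfy $e=xy$ if $f_e(a)=r$. For every $\eta>0$, there are constant degrees and constants $D,D'$ for which it is NP-hard to decide whether some labeling satisfies all edges or every labeling satisfies at most an $\eta$ fraction.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $q=4$ and fix $m\ge2$. Let $\Omega$ be the set of triples $(j_1,j_2,A)$ with distinct $j_1,j_2\in[m]$ and a type $A$. Such a triple \emph{gives} type $A$ to position $j_1$, gives $[4]\setminus A$ to position $j_2$, and gives nothing to the other positions.

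The variables are the nodes of $\mathcal X$. There is one star for each choice of $y\in\mathcal Y$, edges $e_1,\dots,e_m$ at $y$ (with repetition allowed), and $\omega\in\Omega^{D'}$. Write $e_j=x_jy$. For each $j\in[m]$ and $a\in[D]$, if $\omega_{f_{e_j}(a)}$ gives a type to position $j$, then route $(x_j,a)$ gets a pass of that type at this star. If the degrees in $\mathcal X$ and $\mathcal Y$ are $d_1$ and $d_2$, every route has $L_0=2d_1d_2^{m-1}|\Omega|^{D'}$ passes, so $2L_0|\mathcal X|=4|\mathcal S|$. Each star has between $1$ and $mD$ passes. Thus we have a template with constant parameters.

Suppose a labeling satisfies all edges, and let $r$ be the label of $y$. At any star of $y$, the routes of this labeling make exactly the two passes given by $\omega_r$, and these have complementary types. So $\OPT\le(1+\eps)\Lambda$ by Lemma~\ref{lem:lift}(a).

Now suppose every labeling satisfies at most an $\eta$ fraction of the edges, and fix $\theta$. For $e=xy$, put $t_{e,r}=\sum_{a:f_e(a)=r}\theta_{x,a}$. Condition on $y,e_1,\dots,e_m$, and let $Z_r$ be the set of types of the kept passes that arise from $\omega_r$. These sets are independent. The triple $\omega_r$ gives a fixed type to a fixed position with probability $1/(3m)$. Also, $|Z_r|\ge2$ requires a kept pass at both of its positions. Hence
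\[
\Prb[A\in Z_r]\le p_r:=\frac1{3m}\sum_jt_{e_j,r},
\qquad
\Prb[|Z_r|\ge2]\le b_r:=\frac1{m(m-1)}\sum_{j\ne j'}t_{e_j,r}\,t_{e_{j'},r}.
\]
We have $\sum_rp_r=1/3$ and $\sum_rp_r^2\le1/m+\sum_rb_r$. Let $\bar t_{y,r}$ be the average of $t_{e,r}$ over the edges at $y$. Removing the conditioning,
\[
\Ex\Bigl[\sum_rb_r\Bigr]=\Ex_y\Bigl[\sum_r\bar t_{y,r}^{\,2}\Bigr]\le\Ex_y\bigl[\max_r\bar t_{y,r}\bigr]\le\eta.
\]
The last step holds because its left side is the expected fraction of edges satisfied when each $x$ is labeled according to $\theta$ and each $y$ gets a maximizing $r$. Lemma~\ref{lem:poisson} now gives $\val\ge\Ex[g(Z^*_{1/3})]/4-O(\eta+1/m)$.

Under $Z^*_{1/3}$, each leg is uncovered with probability $e^{-1}$. Exactly three uncovered legs are impossible. By inclusion--exclusion, exactly one leg is uncovered with probability $4e^{-1}(1-3e^{-2/3}+2e^{-1})$. Therefore
\[
\tfrac14\Ex[g(Z^*_{1/3})]=e^{-1}+e^{-1}(1-3e^{-2/3}+2e^{-1})=2e^{-1}-3e^{-5/3}+2e^{-2}.
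\]
Lemma~\ref{lem:lift}(c), with $\eps$, $\eta$ and $1/m$ small, completes the proof.
\end{proof}

\section{Conclusion}

Unless $\mathrm P=\mathrm{NP}$, the best possible ratios for \OTSP and \kTSPP lie between $1.439$ and $1.736$. The integrality gap of the path relaxation lies between $1.587$ and $1.736$. We have not determined either quantity. In particular, a $3/2$-approximation remains open, although by Theorem~\ref{thm:gap} its analysis would need a stronger lower bound than $\OPTP$.

Our analysis is weakest when $\Delta$ and $c_T$ are both close to $\OPT$. In that case we double the entire forest on the missed nodes, and a cheaper way to correct its parities is the natural next step. It would also be useful to reduce the running time, whose exponent is doubly exponential in $\eps^{-1}\log\eps^{-1}$.

\begin{thebibliography}{99}\small
\bibitem{ADMPV} M.~Alimi, N.~Dahlmeier, T.~M\"omke, P.~Pabst, and L.~Vargas Koch. Approximating graphic multi-path TSP and graphic ordered TSP. arXiv:2509.00448, 2025.
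\bibitem{AR} M.~Alimi and M.~Ruderer. Improved approximation algorithms for multi-path TSP and ordered TSP. arXiv:2611.29809, 2026.
\bibitem{AMN} S.~Armbruster, M.~Mnich, and M.~N\"agele. A $(3/2+1/e)$-approximation algorithm for ordered TSP. In \emph{APPROX}, 2024. arXiv:2405.06244.
\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM}, 45(3), 1998.
\bibitem{Blum} A.~Blum, S.~Chawla, D.~Karger, T.~Lane, A.~Meyerson, and M.~Minkoff. Approximation algorithms for orienteering and discounted-reward TSP. \emph{SIAM J. Comput.}, 37(2), 2007.
\bibitem{BFMS} M.~B\"ohm, Z.~Friggstad, T.~M\"omke, and J.~Spoerhase. Approximating traveling salesman problems using a bridge lemma. In \emph{SODA}, 2025. arXiv:2405.12876.
\bibitem{BGRS} J.~Byrka, F.~Grandoni, T.~Rothvo\ss, and L.~Sanit\`a. Steiner tree approximation via iterative randomized rounding. \emph{J. ACM}, 60(1), 2013.
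\bibitem{Chr} N.~Christofides. Worst-case analysis of a new heuristic for the travelling salesman problem. Technical Report 388, Carnegie-Mellon University, 1976.
\bibitem{DLPV} N.~Dahlmeier, R.~Luqu\'e, P.~Pabst, and L.~Vargas Koch. Approximation algorithms for graphic multi-depot TSP and graphic multi-path TSP. arXiv:2610.16893, 2026.
\bibitem{DKR} M.~Dinitz, G.~Kortsarz, and R.~Raz. Label cover instances with large girth and the hardness of approximating basic $k$-spanner. \emph{ACM Trans. Algorithms}, 12(2), 2016.
\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 45(4), 1998.
\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{KLS} M.~Karpinski, M.~Lampis, and R.~Schmied. New inapproximability bounds for TSP. \emph{J. Comput. Syst. Sci.}, 81(8), 2015.
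\bibitem{Li} H.~Li. Reducing prize-collecting stroll and related routing problems to prize-collecting TSP. arXiv:2606.18157, 2026.
\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 27(3), 1998.
\bibitem{Ser} A.~Serdyukov. On some extremal walks in graphs. \emph{Upravlyaemye Sistemy}, 17, 1978.
\bibitem{TV} V.~Traub and J.~Vygen. \emph{Approximation Algorithms for Traveling Salesman Problems}. Cambridge University Press, 2024.
\bibitem{TVZ} V.~Traub, J.~Vygen, and R.~Zenklusen. Reducing path TSP to TSP. \emph{SIAM J. Comput.}, 51(3), 2022.
\bibitem{ZLX} J.~Zhao, Y.~Liu, and M.~Xiao. A $(1+1/\sqrt2)$-approximation for the multiple-depot traveling salesman problem. arXiv:2609.19537, 2026.
\end{thebibliography}

\end{document}
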